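\documentclass[12pt]{amsart}
\usepackage[margin=1.2in]{geometry}
\usepackage{amsfonts, amssymb, amsmath, amsthm, hyperref}

\newcommand{\N}{\mathbb{N}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\V}{\mathcal{V}}
\newcommand{\dx}{\,{\rm d}x}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\begin{document}
\title[The completeness problem for weighted inductive limits]{On the completeness problem for weighted inductive limits of spaces of holomorphic and ultradifferentiable functions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study Grothendieck's completeness problem for weighted $(LF)$-spaces of functions. We first determine the weight systems that produce a complete space over every Fr\'echet class of functions. For $L^q$-norms they are characterized by Vogt's condition $(wQ)$ if $1<q<\infty$, and by the stronger condition $(Q)$ if $q=1$ or $q=\infty$. We then solve the problem for the classical function classes. On every non-empty open subset of $\C^d$ there is a weighted $(LF)$-space of holomorphic functions that is regular but incomplete, although the corresponding space of continuous functions is complete. The same occurs for smooth and for ultradifferentiable functions on $\R^d$. In contrast, a regular weighted $(LF)$-space defined by $o$-growth conditions is always complete.
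\end{abstract}
\maketitle

\section{Introduction}
Many of the $(LF)$-spaces met in analysis are obtained by imposing a double sequence of growth conditions on a Fr\'echet space of functions, and one would like to read off their completeness from the weights. Within the theory of weighted inductive limits founded by Bierstedt, Meise, and Summers \cite{B-M-S}, two theorems suggest what the answer should be. Bierstedt and Bonet \cite{B-B-94}, extending work of Vogt on sequence spaces \cite{Vogt}, proved that a weighted $(LF)$-space of \emph{continuous} functions is complete if and only if it is regular, and that this happens precisely when the weights satisfy a condition called $(wQ)$. For \emph{holomorphic} functions, a theorem of Mujica \cite{Mujica} shows that all $(LB)$-spaces defined by weighted sup-norms are complete. Weighted $(LF)$-spaces of holomorphic functions have been treated under restrictions on the weights, see e.g.\ \cite{B-B-03}. For two classes of spaces of \emph{ultradifferentiable} functions, Debrouwere and Vindas \cite{D-V} characterized completeness through conditions of type $(DN)$ and $(\Omega)$, with the help of Albanese's theorem on vector-valued continuous functions \cite{Albanese}. Under their assumptions regularity and completeness again coincide.

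The question whether every regular $(LF)$-space is complete originates in Grothendieck's thesis \cite[Chap.\ II, p.\ 137]{Grothendieck}. Wengenroth answered it affirmatively for limits of Fr\'echet-Montel spaces \cite{Wengenroth-96}. Very recently, counterexamples were found by Albanese, Bonet, Frerick, Peris, Wegner, and Wengenroth \cite{A-1, A-2} and by Neyt \cite{Neyt}, who also raised the problem of determining which $(LF)$-spaces are regular without being complete. These examples are spaces of arrays or of vector-valued functions designed for the purpose. They leave open the case of the classical weighted spaces; indeed, by Mujica's theorem, the $(LB)$-spaces from \cite{A-1, Neyt} cannot be realized as spaces of holomorphic functions defined by weighted sup-norms. The purpose of this article is to settle the problem for weighted spaces.

In its first part we ask when the weights alone guarantee completeness, whatever the underlying class of functions may be. For weighted $L^q$-norms with $1<q<\infty$ the exact condition is the expected one, $(wQ)$ (Theorem \ref{thm-reflexive}). For $q=1$ and for sup-norms it is Vogt's condition $(Q)$: \emph{every} weight system that satisfies $(wQ)$ but not $(Q)$ gives, over a suitable nuclear class of smooth functions, a regular space that is not sequentially complete (Theorem \ref{thm-endpoint}). For spaces defined by $o$-growth conditions, on the other hand, regularity implies completeness for all weights and all classes (Theorem \ref{thm-o}).

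The second part concerns the classical function classes. Our main result, Theorem \ref{thm-holomorphic}, provides on every non-empty open set $X\subseteq \C^d$ a weight system $\V$ satisfying $(wQ)$ for which $\V H(X)$ is regular and not even quasi-complete. Thus the theorem of Bierstedt and Bonet does not pass to holomorphic functions, and Mujica's theorem does not pass to $(LF)$-spaces. The same construction works for $C^k$-functions, $1\leq k\leq\infty$, and for ultradifferentiable functions, quasianalytic or not (Corollary \ref{cor-ultra}). We also locate the obstruction: $(wQ)$ does imply the completeness of $\V H(X)$ when the steps have an approximation property of Runge type (Theorem \ref{thm-Runge}).

Several of our tools come from earlier work. Proving a Cauchy condition by splitting differences into one term that is small in the first step and others that are small in later steps, and excluding convergence by means of a trace functional, is the scheme of \cite{A-1, A-2, Neyt}. Our examples in Section \ref{sect-classical} are intersections of a Fr\'echet space and an $(LB)$-space, a class investigated by Albanese and Bonet \cite{A-B}, and their weights follow the pattern of the K\"othe-Grothendieck matrix. Pathologies of sequence spaces were carried over to holomorphic functions, for a different problem, by Bonet and Taskinen \cite{B-T}.

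The article is organized as follows. Section \ref{sect-prel} fixes the notation and lists the results on $(LF)$-spaces that we need. Arbitrary function classes are the subject of Section \ref{sect-general}. In Section \ref{sect-classical} we prove the positive result for holomorphic functions (Subsection \ref{sect-Runge}), give a criterion for incompleteness (Subsection \ref{sect-criterion}), and construct weights to which it applies (Subsection \ref{sect-construction}).

\section{Preliminaries}\label{sect-prel}
We gather here the general facts on which the proofs rely and define the spaces to be studied. All vector spaces are complex and $\N=\{1,2,\ldots\}$.

\subsection{Regularity and completeness of $(LF)$-spaces}
Let $E=\varinjlim E_n$ be a Hausdorff $(LF)$-space. It is \emph{regular} if each of its bounded sets is contained and bounded in a step, and \emph{boundedly retractive} if each bounded set lies in a step that induces on it the same topology as $E$. It is \emph{boundedly stable} if for each bounded subset $B$ of a step there is $m$ such that all $E_k$, $k\geq m$, induce the same topology on $B$. Finally, $E$ satisfies $(wQ)$ if for each $n$ there are $m>n$ and a continuous seminorm $\rho_n$ on $E_n$ with the following property: for each $k>m$, every continuous seminorm of $E_m$ is dominated on $E_n$ by $C\rho_n+\rho_k$, for some $C>0$ and some continuous seminorm $\rho_k$ of $E_k$.

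\begin{theorem}\label{thm-known}
Let $E=\varinjlim E_n$ be an $(LF)$-space.
\begin{itemize}
\item[$(i)$] If $E$ is sequentially complete, it is regular (by Grothendieck's factorization theorem \cite{Grothendieck}). If $E$ is regular, it satisfies $(wQ)$ \cite[Thm.\ 4.7]{Vogt}.
\item[$(ii)$] $E$ is boundedly retractive if and only if it is boundedly stable and satisfies $(wQ)$, and then $E$ is complete \cite[Thm.\ 6.4 and Cor.\ 6.5]{Wengenroth}.
\item[$(iii)$] If the $E_n$ are Banach spaces whose closed unit balls are compact for one Hausdorff locally convex topology on $E$, then $E$ is complete \cite{Mujica}.
\end{itemize}
\end{theorem}

We shall also use that a Cauchy net tending weakly to zero tends to zero, as closed convex neighborhoods are weakly closed.

\subsection{Weighted inductive limits}
Throughout, $X$ is a non-empty open subset of a Euclidean space. A \emph{weight system} on $X$ is a family $\V=(v_{n,N})_{n,N\in\N}$ of positive continuous functions such that $v_{n+1,N}\leq v_{n,N}\leq v_{n,N+1}$. Following \cite{Vogt, B-B-94}, we consider the conditions
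\begin{align*}
(wQ)\quad &\forall n\,\exists m> n\,\exists N\,\forall k,M\,\exists K\,\exists C>0:\quad v_{m,M}\leq C\max(v_{n,N},v_{k,K}),\\
(Q)\quad &\forall n\,\exists m> n\,\exists N\,\forall k,M\,\forall\varepsilon>0\,\exists K\,\exists C>0:\quad v_{m,M}\leq \max(\varepsilon v_{n,N},Cv_{k,K}).
\end{align*}
If $v_{n,N}=v_n$ does not depend on $N$, we speak of a \emph{decreasing weight system}. Such a system always satisfies $(wQ)$. It satisfies $(Q)$ exactly when it is regularly decreasing in the sense of \cite{B-M-S}, see \cite[Lemma 3.2]{B-B-94}.

By a \emph{function class} on $X$ we mean a Fr\'echet space $Z$ that is continuously included in $L^1_{\rm loc}(X)$. We call it \emph{continuous} if it is continuously included in $C(X)$. Given $1\leq q\leq\infty$, we put $\|f\|_{n,N}=\|fv_{n,N}\|_{L^q}$ and
$$
\V_qZ:=\varinjlim_{n\in\N}E_n,\qquad E_n:=\{f\in Z\,:\,\|f\|_{n,N}<\infty\mbox{ for all }N\in\N\}.
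$$
Here $E_n$ carries the seminorms of $Z$ together with the norms $\|\cdot\|_{n,N}$. It is a Fr\'echet space by Fatou's lemma, and the limit is Hausdorff because it is continuously included in $Z$. We abbreviate $\V Z=\V_\infty Z$, so that $\V C(X)$ and $\V H(X)$ have their usual meaning. For a continuous class $Z$, the space $\V_0Z$ is defined in the same way with sup-norms, but we require each $fv_{n,N}$, $N\in\N$, to vanish at infinity on $X$. Passing to a subsequence in the index $n$ affects neither these spaces nor the conditions $(wQ)$ and $(Q)$.

\subsection{Weight sequences}\label{sect-sequences}
A \emph{weight sequence} is a sequence $(A_p)_{p\geq0}$ of positive numbers with $A_0=1$ and $A_p/A_{p-1}\to\infty$. Its associated function is $A(t)=\max_{p}\log(t^p/A_p)$, and $e^{A(t)}$ grows faster than every power of $t$. We use Komatsu's conditions
$$
(M.1)\quad A_p^2\leq A_{p-1}A_{p+1},\qquad\qquad (M.2)\quad A_{p+s}\leq C_0H^{p+s}A_pA_s\ \mbox{ for some }C_0,H\geq1.
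$$
The first one implies $A_pA_s\leq A_{p+s}$, and the second one gives \cite[Prop.\ 3.6]{Komatsu}
\begin{equation}\label{eq-M2}
2A(t)\leq A(Ht)+\log C_0,\qquad t\geq0.
\end{equation}

\section{The spaces $\V_qZ$ and $\V_0Z$}\label{sect-general}
Our goal in this section is to characterize the weight systems for which $\V_qZ$ is complete for all function classes $Z$. If $\V$ satisfies $(wQ)$, we may pass to a subsequence and assume that the condition holds with $m=n+1$ and some $N=N_n$. Setting $u_n=\min_{j\leq n}v_{j,N_j}$ and using that $v_{n+1,M}\leq v_{j+1,M}$ for $j\leq n$, we then have
\begin{equation}\label{eq-normal}
\forall n,k,M\,\exists K\,\exists C>0:\quad v_{n+1,M}\leq C\max(u_n,v_{k,K}).
\end{equation}
We denote by $\overline V$ the set of all functions $\inf_kC_kv_{k,K_k}$ with $C_k>0$ and $K_k\in\N$. For $\overline v\in\overline V$ the seminorm $\|f\overline v\|_{L^q}$ is continuous on $\V_qZ$.

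\subsection{Regularity and the case $1<q<\infty$}
The next lemma is obtained by the usual arguments for projective hulls (cf.\ \cite{Vogt, B-B-94}).

\begin{lemma}\label{lem-regular}
Let $\V$ satisfy $(wQ)$, let $Z$ be a function class, and let $E=\V_qZ$, $1\leq q\leq\infty$. Then,
\begin{itemize}
\item[$(i)$] $E$ is regular.
\item[$(ii)$] If $(f_\alpha)$ is a Cauchy net in $E$, its limit $f$ in $Z$ belongs to $E$, and $\|(f_\alpha-f)\overline v\|_{L^q}\to0$ for all $\overline v\in\overline V$.
\item[$(iii)$] $E$ is complete provided that $\mu(f_\alpha)\to0$ for every $\mu\in E'$ and every Cauchy net $(f_\alpha)$ in $E$ that tends to zero in $Z$.
\end{itemize}
\end{lemma}
\begin{proof}
Let $B$ be a bounded subset of $Z$ such that $\sup_{f\in B}\|f\overline v\|_{L^q}<\infty$ for all $\overline v\in\overline V$. We claim that $B$ is contained and bounded in a step. First, for each sequence $(K_k)_k$ there is $r$ such that
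\begin{equation}\label{eq-finite}
\sup_{f\in B}\Big\|f\min_{k\leq r}v_{k,K_k}\Big\|_{L^q}<\infty .
\end{equation}
Otherwise there are $f_r\in B$ and increasing compact sets $L_r\subset X$ for which the norm of $f_r\min_{k\leq r}v_{k,K_k}$ in $L^q(L_r)$ exceeds $r$. Take $C_k\geq1$ with $C_kv_{k,K_k}\geq v_{1,K_1}$ on $L_k$. Then $\overline v=\inf_kC_kv_{k,K_k}$ is at least $\min_{k\leq r}v_{k,K_k}$ on $L_r$, so that $\|f_r\overline v\|_{L^q}>r$ for all $r$, a contradiction.

Taking $K_k=N_k$ in \eqref{eq-finite}, we find $n$ with $\sup_{f\in B}\|fu_n\|_{L^q}<\infty$. Given $M$, we now choose $K_k$ according to \eqref{eq-normal} and $r$ according to \eqref{eq-finite}. Since $v_{n+1,M}\leq C\max(u_n,\min_{k\leq r}v_{k,K_k})$ for some $C$, the norm $\|\cdot\|_{n+1,M}$ is bounded on $B$. This proves the claim, and with it $(i)$.

The sets $\{g:\|g\overline v\|_{L^q}\leq\varepsilon\}$ are closed in $L^1_{\rm loc}(X)$. This gives the convergence in $(ii)$, and the claim for $B=\{f\}$ shows that $f\in E$. Under the hypothesis of $(iii)$, the Cauchy net $(f_\alpha-f)$ tends weakly to zero, and therefore to zero.
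\end{proof}

The proof of the following theorem rests on an approximation of functionals, which corresponds to the weak acyclicity of the sequence spaces studied in \cite[Sect.\ 5]{Vogt}.

\begin{theorem}\label{thm-reflexive}
Let $\V$ be a weight system and let $1\leq q\leq\infty$. Consider the statements:
\begin{itemize}
\item[$(i)$] $\V$ satisfies $(wQ)$.
\item[$(ii)$] $\V_qZ$ is regular for every function class $Z$.
\item[$(iii)$] $\V_qZ$ is complete for every function class $Z$.
\end{itemize}
Then $(iii)\Rightarrow(ii)\Leftrightarrow(i)$. If $1<q<\infty$, all three are equivalent.
\end{theorem}
\begin{proof}
The implications $(iii)\Rightarrow(ii)$ and $(i)\Rightarrow(ii)$ are contained in Theorem \ref{thm-known} and Lemma \ref{lem-regular}.

$(ii)\Rightarrow(i)$ Take $Z=L^1_{\rm loc}(X)$, so that the norms $\|\cdot\|_{n,N}$ alone define the topology of $E_n$. By Theorem \ref{thm-known}, we have $\|f\|_{m,M}\leq C(\|f\|_{n,N}+\|f\|_{k,K})$ on $E_n$, with the quantifiers of $(wQ)$. Testing with indicator functions of balls shrinking to a point gives $v_{m,M}\leq C(v_{n,N}+v_{k,K})$.

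$(i)\Rightarrow(iii)$ Let $1<q<\infty$, with conjugate exponent $q'$, and let $\mu$ and $(f_\alpha)$ be as in Lemma \ref{lem-regular}$(iii)$. Fix $n$. The Hahn-Banach theorem yields $\zeta\in Z'$, $M\in\N$, and $g\in L^{q'}(X)$ such that
$$
\mu(f)=\zeta(f)+\int_Xfgv_{n+1,M}\dx,\qquad f\in E_{n+1}.
$$
For each $k$ choose $K_k$ and $C_k$ with $v_{n+1,M}\leq C_k\max(u_n,v_{k,K_k})$, and a compact set $L_k\subset X$ with $C_k\|g\|_{L^{q'}(X\setminus L_k)}\leq2^{-k}/n$. Put
$$
S=\bigcup_{k\in\N}\{x\in X\setminus L_k\,:\,v_{n+1,M}(x)\leq C_ku_n(x)\}.
$$
If $x\notin S$, then for each $k$ either $x\in L_k$ or $v_{n+1,M}(x)\leq C_kv_{k,K_k}(x)$. Hence $v_{n+1,M}$ is dominated on $X\setminus S$ by an element of $\overline V$. It follows that
$$
\mu_n(f):=\zeta(f)+\int_{X\setminus S}fgv_{n+1,M}\dx
$$
is a continuous functional on $E=\V_qZ$, and $\lim_\alpha\mu_n(f_\alpha)=0$ by Lemma \ref{lem-regular}$(ii)$. H\"older's inequality gives
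$$
|\mu(f)-\mu_n(f)|\leq\frac1n\|fu_n\|_{L^q}\leq\frac1n\|f\|_{j,N_j},\qquad f\in E_j,\ j\leq n.
$$
Thus $\mu_n\to\mu$ pointwise, and the sequence is equicontinuous because $E$ is barreled. Given $\varepsilon>0$, choose $\beta$ such that $|(\mu-\mu_n)(f_\alpha-f_\beta)|\leq\varepsilon$ for all $n$ and all $\alpha\geq\beta$, and then $n$ such that $|(\mu-\mu_n)(f_\beta)|\leq\varepsilon$. We obtain $\limsup_\alpha|\mu(f_\alpha)|\leq2\varepsilon$.
\end{proof}

\subsection{The cases $q=1$ and $q=\infty$}
We begin by extracting from the failure of $(Q)$ a sequence of copies of $\ell^1$, the $k$th of which collapses in the step $k+1$.

\begin{lemma}\label{lem-pattern}
Let $q\in\{1,\infty\}$ and suppose that $\V$ satisfies $(wQ)$ but not $(Q)$. After passing to a subsequence in the first index of $\V$, there are $P_k\in\N$, $C_k>0$, and functions $z_{k,t}\in C^\infty(X)$, $k,t\in\N$, with a locally finite family of supports, such that
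\begin{itemize}
\item[$(a)$] $\sum_k\sup_t\|z_{k,t}\|_{1,N}<\infty$ for all $N$;
\item[$(b)$] $\lim_{t\to\infty}\|z_{k,t}\|_{k+1,N}=0$ for all $k$ and $N$;
\item[$(c)$] $\sum_t|c_{k,t}|\leq C_k\big\|\sum_{i,t}c_{i,t}z_{i,t}\big\|_{k,P_k}$ for all $k$ and all scalar families $(c_{i,t})$.
\end{itemize}
\end{lemma}
\begin{proof}
Assume \eqref{eq-normal} and let $n$ be an index at which $(Q)$ fails. For each $m>n$ there are $k,M\in\N$, $\varepsilon>0$, and points $x_i\in X$, $i\in\N$, with
$$
v_{m,M}(x_i)>\max(\varepsilon v_{n,N_n}(x_i),\,i\,v_{k,i}(x_i)).
$$
Then $v_{k,N}(x_i)/v_{m,M}(x_i)\to0$ for every $N$. In particular, $k>m$ and the sequence $(x_i)$ leaves every compact set. Moreover, $v_{n+1,N}(x_i)/v_{m,M}(x_i)$ is bounded for every $N$, by \eqref{eq-normal}. We apply this to $m=n+1$, then to the resulting $k$ in place of $m$, and so on. After renumbering the steps selected in this way, we have for each $k\in\N$ an index $P_k$ and points $x_{k,i}$ such that, for all $N$,
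$$
\sup_i\frac{v_{1,N}(x_{k,i})}{v_{k,P_k}(x_{k,i})}<\infty,\qquad\lim_{i\to\infty}\frac{v_{k+1,N}(x_{k,i})}{v_{k,P_k}(x_{k,i})}=0.
$$
By thinning out the sequences we may assume that the points $x_{k,i}$, $k,i\in\N$, are distinct and have no accumulation point in $X$.

Choose non-zero functions $\psi_{k,i}\in\mathcal D(X)$ with disjoint and locally finite supports. We take the support of $\psi_{k,i}$ so close to $x_{k,i}$ that on it each $v_{j,N}$ with $j\leq k+1$ and $N\leq P_k+i$ differs from $v_{j,N}(x_{k,i})$ by at most a factor $2$. Normalize so that $\|\psi_{k,i}\|_{k,P_k}=\delta_k>0$ does not depend on $i$. Then $\sup_i\|\psi_{k,i}\|_{1,N}<\infty$ and $\lim_i\|\psi_{k,i}\|_{k+1,N}=0$ for all $N$. We take $\delta_k$ so small that $\sup_i\|\psi_{k,i}\|_{1,k}\leq2^{-k}$.

For $q=1$ the functions $z_{k,t}=\psi_{k,t}$ satisfy all requirements. For $q=\infty$, enumerate the finite subsets of $\N$ as $\Gamma_1,\Gamma_2,\ldots$ and put
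$$
z_{k,t}=\sum_{i\,:\,t\in\Gamma_i}\psi_{k,i}.
$$
Each $\psi_{k,i}$ occurs in only finitely many of these sums. Hence the supports are locally finite and $(b)$ holds, while $(a)$ is clear. Finally, the norm in $(c)$ is at least
$$
\delta_k\sup_i\Big|\sum_{t\in\Gamma_i}c_{k,t}\Big|\geq\frac{\delta_k}4\sum_t|c_{k,t}|.
$$
\end{proof}

\begin{theorem}\label{thm-endpoint}
Let $\V$ be a weight system and let $q\in\{1,\infty\}$. The following are equivalent:
\begin{itemize}
\item[$(i)$] $\V$ satisfies $(Q)$.
\item[$(ii)$] $\V_qZ$ is boundedly retractive for every function class $Z$.
\item[$(iii)$] $\V_qZ$ is complete for every function class $Z$.
\item[$(iv)$] $\V_qZ$ is sequentially complete for every function class $Z$.
\end{itemize}
More precisely, if $\V$ satisfies $(wQ)$ but not $(Q)$, there is a nuclear Fr\'echet space $Z$, continuously included in $C^\infty(X)$, such that $\V_qZ$ is regular and not sequentially complete.
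\end{theorem}
\begin{proof}
Condition $(Q)$ gives inequalities $\|f\|_{m,M}\leq\varepsilon\|f\|_{n,N}+C\|f\|_{k,K}$, which show that $\V_qZ$ satisfies $(wQ)$ and is boundedly stable. So $(i)\Rightarrow(ii)\Rightarrow(iii)\Rightarrow(iv)$ by Theorem \ref{thm-known}. Since $(iv)$ implies $(wQ)$ by Theorems \ref{thm-known} and \ref{thm-reflexive}, it remains to prove the last assertion. Regularity follows from Lemma \ref{lem-regular}.

We use the functions from Lemma \ref{lem-pattern} and identify the index $t$ with a pair $(a,b)\in\N^2$ by means of a bijection. Think of $(k,a,b)$ as an edge leading from the vertex $(k,a)$ to the vertex $(k+1,b)$. Let $\Lambda$ be the space of all \emph{flows}, that is, of all scalar families $c=(c_{k,a,b})$ such that each of the sequences $(c_{k,a,b})_a$ and $(c_{k,a,b})_b$ belongs to the space $s$ of rapidly decreasing sequences and
\begin{equation}\label{eq-flow}
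\sum_{a}c_{k,a,b}=\sum_{a}c_{k+1,b,a},\qquad k,b\in\N.
\end{equation}
These sequences identify $\Lambda$ with a closed subspace of $s^\N$, so $\Lambda$ is a nuclear Fr\'echet space. Each continuous seminorm on $\Lambda$ vanishes, for some $J$, on all flows supported in $\{\min(a,b)\geq J\}$. The mapping $Tc=\sum c_{k,a,b}z_{k,a,b}$ is continuous from $\Lambda$ into $C^\infty(X)$, and it is injective by $(c)$. Let $Z=T(\Lambda)$, with the topology of $\Lambda$, and let $E=\V_qZ$.

If $Tc\in E_n$ and $k\geq n$, the series $\sum_{a,b}c_{k,a,b}$ converges absolutely by $(c)$. Summing \eqref{eq-flow} over $b$, we see that its value does not depend on $k\geq n$. We call this value $\mu(Tc)$. Using $(c)$ once more, we get $\mu\in E'$.

A sequence $\pi\in\N^\N$ determines the unit flow along a path, and so an element
$$
\gamma_\pi=\sum_kz_{k,\pi_k,\pi_{k+1}}\in Z.
$$
It belongs to $E_1$ by $(a)$, and $\mu(\gamma_\pi)=1$. We write $\gamma_j$ when $\pi$ has the constant value $j$. Since $\gamma_j\to0$ in $Z$ and $\mu(\gamma_j)=1$, the sequence $(\gamma_j)$ has no limit in $E$.

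We show that it is a Cauchy sequence. Let $\rho$ be a continuous seminorm on $E$. For each $n$ we have $\rho\leq\rho_n+D_n\|\cdot\|_{n,K_n}$ on $E_n$, for some $D_n>0$, $K_n\in\N$, and continuous seminorm $\rho_n$ on $Z$. Fix $m\geq2$. For $i,j\in\N$ let $\pi_k=i$ if $k<m$ and $\pi_k=j$ if $k\geq m$. If $i$ and $j$ are large, then $\rho_1$ and $\rho_m$ vanish at $\gamma_i$, $\gamma_j$, and $\gamma_\pi$. The difference $\gamma_j-\gamma_\pi$ is a sum of $2(m-1)$ terms $\pm z_{k,a,b}$ with $k<m$ and $a,b\in\{i,j\}$. By $(b)$, it tends to zero with respect to $\|\cdot\|_{m,K_m}$ as $i,j\to\infty$. The difference $\gamma_\pi-\gamma_i$ involves only indices $k\geq m-1$, and we estimate it in $E_1$. This yields
$$
\limsup_{i,j\to\infty}\rho(\gamma_j-\gamma_i)\leq2D_1\sum_{k\geq m-1}\sup_t\|z_{k,t}\|_{1,K_1}.
$$
By $(a)$, the right-hand side tends to zero as $m\to\infty$.
\end{proof}

\begin{corollary}
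A decreasing weight system $\V$ is regularly decreasing if and only if the $(LF)$-space $\V Z=Z\cap\V C(X)$ is complete for every continuous function class $Z$.
\end{corollary}

\subsection{Spaces defined by $o$-growth conditions}
For these spaces Grothendieck's problem has an affirmative answer without any hypothesis. The result below extends facts known for sequences and for continuous functions \cite{Vogt, B-B-94}; see \cite{B-B-06} for $(LB)$-spaces of holomorphic functions. The proof is a gliding hump argument.

\begin{theorem}\label{thm-o}
Let $\V$ be a weight system and let $Z$ be a continuous function class. The following are equivalent:
\begin{itemize}
\item[$(i)$] $\V_0Z$ is boundedly retractive.
\item[$(ii)$] $\V_0Z$ is complete.
\item[$(iii)$] $\V_0Z$ is regular.
\end{itemize}
\end{theorem}
\begin{proof}
In view of Theorem \ref{thm-known}, it suffices to prove that $E=\V_0Z=\varinjlim E_n$ is not regular if it is not boundedly stable. Let $(\rho_N)_N$ be an increasing fundamental sequence of seminorms for $Z$. The failure of bounded stability gives an index $n$ and a bounded set $B\subset E_n$ with the following property: for each $m\geq n$ there are $k>m$ and a sequence $(f_j)$ in $B$ that tends to zero in $E_k$ but not in $E_m$. Put $C_N=\sup_{f\in B}(\rho_N(f)+\|f\|_{n,N})$.

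Fix $m$. As $f_j\to0$ in $Z$, we may assume that $\|f_j\|_{m,M}\geq\varepsilon$ for all $j$, with some $M$ and $0<\varepsilon\leq1$. The $f_j$ tend to zero uniformly on compact sets, and each $f_jv_{n,N}$ vanishes at infinity. Hence, passing to a subsequence, we find a fundamental sequence of compact sets $\emptyset=L_0\subset L_1\subset\cdots$ in $X$ such that
$$
\rho_j(f_j)+\|f_j\|_{k,j}\leq2^{-j},\qquad |f_j|v_{n,M+j}\leq2^{-j-1}\varepsilon\ \mbox{ outside }L_j\setminus L_{j-1}.
$$
The series $g_m=\sum_jf_j$ converges in $E_k$. Each set $L_j\setminus L_{j-1}$ contains a point where $|f_j|v_{m,M}\geq\varepsilon$, and there $|g_m|v_{m,M}\geq\varepsilon/2$. Therefore $g_m\notin E_m$.

On the other hand, treating the terms with $j<N$ separately, we see that both $\rho_N$ and $\|\cdot\|_{n,N}$ are at most $(N+1)C_N+1$ on every partial sum of the series. This bound does not depend on $m$. So all the $g_m$ lie in the closure in $E$ of one bounded subset of $E_n$. They form a bounded set that is contained in no step.
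\end{proof}

\section{Spaces of holomorphic and ultradifferentiable functions}\label{sect-classical}
The function class in Theorem \ref{thm-endpoint} was adapted to the weights. We now prescribe the class instead. We first prove a positive result, which tells where a counterexample has to be sought.

\subsection{An $(LF)$-version of Mujica's theorem}\label{sect-Runge}
Let $X\subseteq\C^d$. We write $Hv_{n,N}$ for the Banach space of all $f\in H(X)$ with $\|f\|_{n,N}=\sup_X|f|v_{n,N}<\infty$, so that the steps of $\V H(X)$ are $E_n=\bigcap_NHv_{n,N}$. Consider the condition
\begin{equation}\label{eq-Runge}
\forall n,N\,\exists N'\geq N:\quad Hv_{n,N'}\mbox{ is contained in the closure of }E_n\mbox{ in }Hv_{n,N}.
\end{equation}
For decreasing weight systems both \eqref{eq-Runge} and $(wQ)$ hold trivially.

\begin{theorem}\label{thm-Runge}
If $\V$ satisfies $(wQ)$ and \eqref{eq-Runge}, then $\V H(X)$ is complete.
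\end{theorem}
\begin{proof}
Assume \eqref{eq-normal} and let $\mu$ and $(f_\alpha)$ be as in Lemma \ref{lem-regular}$(iii)$. For $\sigma\in\N^\N$ consider the $(LB)$-space
$$
G_\sigma=\varinjlim_{r\in\N}\,(Hv_{1,\sigma(1)}+\cdots+Hv_{r,\sigma(r)}),
$$
where the unit ball of a sum is the sum of the unit balls. These balls are compact in $H(X)$, so $G_\sigma$ is complete by Theorem \ref{thm-known}$(iii)$. As $\V H(X)$ is continuously included in $G_\sigma$, we have $f_\alpha\to0$ in $G_\sigma$. It thus suffices to extend $\mu$ continuously to some $G_\sigma$.

Take an increasing sequence $(P_n)$ such that $\mu$ is $\|\cdot\|_{n,P_n}$-continuous on $E_n$, and let $\mu_n$ be its extension to the closure of $E_n$ in $Hv_{n,P_n}$. By \eqref{eq-Runge}, there is $Q_n\geq P_{n+1}$ such that $Hv_{n,Q_n}$ lies in the $\|\cdot\|_{n,P_{n+1}}$-closure of $E_n$. Then $\mu_n$ and $\mu_{n+1}$ are both defined on $Hv_{n,Q_n}$ and agree there. Choose $\sigma(k)\geq\max(N_k,Q_k)$ and $C_k>0$ such that
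$$
v_{n+1,Q_{n+1}}\leq C_k\max(u_n,v_{k,\sigma(k)}),\qquad n<k.
$$

Suppose that $b_1+\cdots+b_r=0$ with $b_n\in Hv_{n,\sigma(n)}$, and put $s_n=b_1+\cdots+b_n$, so that $s_0=s_r=0$. Let $0<n<r$. The function $s_nu_n$ is bounded. So is $s_n\min_{n<k\leq r}v_{k,\sigma(k)}$, because $s_n=-b_{n+1}-\cdots-b_r$. Hence $s_n\in Hv_{n+1,Q_{n+1}}$. Consequently, for $1\leq n\leq r$, both $s_{n-1}$ and $s_n=s_{n-1}+b_n$ belong to $Hv_{n,Q_n}$, and
$$
\sum_{n=1}^r\mu_n(b_n)=\sum_{n=1}^r\big(\mu_{n+1}(s_n)-\mu_n(s_{n-1})\big)=0.
$$
Therefore $\sum b_n\mapsto\sum\mu_n(b_n)$ is well defined on $G_\sigma$. It is bounded on the unit ball of each step and it extends $\mu$.
\end{proof}

\subsection{A criterion for incompleteness}\label{sect-criterion}
We split $\N$ into the infinite \emph{rows} $R_l=\{2^{l-1}(2i-1):i\in\N\}$, $l\in\N$, and write $\ell(j)=l$ for $j\in R_l$. Note that $\ell(j)\leq j$.

\begin{proposition}\label{prop-criterion}
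Let $Z$ be a continuous function class and let $\V=(v_n)_n$ be a decreasing weight system on $X$. Suppose that there are functions $e_j,a_{j,m}\in Z$, $j,m\in\N$, with $a_{j,m}=0$ for $m>\ell(j)$, and points $x_{j,k}\in X$, $1\leq k\leq\ell(j)$, having the following properties.
\begin{itemize}
\item[$(a)$] For each continuous seminorm $\rho$ on $Z$ and each $m$ there is $L$ such that
$$
\sum_j\rho(e_j)<\infty,\qquad\sum_{\ell(j)\geq L}\rho(a_{j,m})<\infty.
$$
\item[$(b)$] For each $m$ we have on $X$
$$
v_1\sum_j|e_j|\leq1,\qquad v_1\sum_j|a_{j,m}|\leq\frac1m,\qquad v_m\sum_jj\,|e_j-a_{j,m}|\leq1.
$$
\item[$(c)$] All the values $e_i(x_{j,k})$ are nonnegative, and $(k+2)\,e_j(x_{j,k})v_k(x_{j,k})\geq1$.
\item[$(d)$] Put $\xi_{j,k}(f)=f(x_{j,k})/e_j(x_{j,k})$. For $f\in Z$ and $k\leq l$ we have $\xi_{j,k}(f)-\xi_{j,1}(f)\to0$ as $j\to\infty$ in $R_l$.
\end{itemize}
Then $\V Z$ is regular but not quasi-complete.
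\end{proposition}
\begin{proof}
The space $E=\V Z=\varinjlim E_n$ is regular by Lemma \ref{lem-regular}. Write $\|f\|_n=\sup_X|f|v_n$. For $F\subseteq\N$ the series $e_F=\sum_{j\in F}e_j$ converges in $Z$, and by $(a)$ and $(b)$ these sums form a bounded subset of $E_1$. Let $\mathfrak F$ be the filter of all $F\subseteq\N$ such that $R_l\setminus F$ is finite for all but finitely many $l$, directed by reverse inclusion. We show that $(e_F)_{F\in\mathfrak F}$ is a Cauchy net without a limit in $E$.

We start with the absence of a limit. Since $\mathfrak F$ contains the cofinite sets, $e_F\to0$ in $Z$, so the only candidate is $0$. Fix free ultrafilters $\mathfrak U_l$ on $R_l$ and $\mathfrak U$ on $\N$. If $f\in E_n$ and $l\geq n$, then $|\xi_{j,n}(f)|\leq(n+2)\|f\|_n$ for $j\in R_l$, by $(c)$. By $(d)$, the limits of $\xi_{j,n}(f)$ and $\xi_{j,1}(f)$ along $\mathfrak U_l$ agree. Hence
$$
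\mu(f):=\lim_{l,\mathfrak U}\ \lim_{j,\mathfrak U_l}\xi_{j,1}(f)
$$
defines a linear functional on $E$ (the inner limit exists for all large $l$), and $|\mu(f)|\leq(n+2)\|f\|_n$ on $E_n$. So $\mu\in E'$. By $(c)$ we have $\xi_{j,1}(e_F)\geq1$ for $j\in F$, whence $\mu(e_F)\geq1$ for all $F\in\mathfrak F$. Thus the net does not tend to zero in $E$.

We turn to the Cauchy condition. Let $U$ be an absolutely convex neighborhood of $0$ in $E$. Choose $\varepsilon_n>0$ and continuous seminorms $\rho_n$ on $Z$ such that
$$
U_n:=\{f\in E_n\,:\,\|f\|_n\leq\varepsilon_n,\ \rho_n(f)\leq1\}\subseteq2^{-n}U.
$$
Fix first $m\geq2$ with $1/m\leq\varepsilon_1$, and then $L\geq m$ with $1/L\leq\varepsilon_m$ and
\begin{equation}\label{eq-L}
\sum_{\ell(j)\geq L}\big(\rho_1(a_{j,m})+\rho_m(a_{j,m})+\rho_m(e_j)\big)\leq1.
\end{equation}
For $l\geq L$ take $J_l$ such that $1/J_l\leq\varepsilon_{l+1}$ and $\sum_{j\geq J_l}\rho_{l+1}(e_j)\leq1$. The set
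$$
F_0=\{j\,:\,\ell(j)\geq L,\ j\geq J_{\ell(j)}\}
$$
belongs to $\mathfrak F$. Let $F\in\mathfrak F$ be contained in $F_0$. Then $F_0\setminus F$ is the disjoint union of finitely many sets $D_l\subseteq R_l$, $L\leq l\leq L'$, and a set $S$ that meets every row in a finite set.

For $j\in D_l$ we have $a_{j,l+1}=0$ and $j\geq J_l$. The last inequality in $(b)$ and the choice of $J_l$ therefore give $e_{D_l}\in U_{l+1}$. Next, as $S$ meets every row in a finite set, $(a)$ shows that the series $g=\sum_{j\in S}a_{j,m}$ converges absolutely in $Z$. By $(b)$ we have $\|g\|_1\leq1/m$ and, since $j\geq L$ on $S$, also $\|e_S-g\|_m\leq1/L$. Together with \eqref{eq-L} this means that $g\in U_1$ and $e_S-g\in U_m$. Consequently,
$$
e_{F_0}-e_F\in U_1+U_m+\sum_{l=L}^{L'}U_{l+1}\subseteq U.
$$
\end{proof}

The criterion can be met with elementary weights, as the following example shows.

\begin{example}
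Denote the points of $\R^3$ by $(s,y,t)$. Let $\theta$ be a smooth nondecreasing function that equals $0$ on $(-\infty,-1/2]$ and $1$ on $[0,\infty)$, and set
\begin{gather*}
v_n(s,y,t)=(1+|y|)^{-1}(1+|t|)^{\theta(\min(s,y)-n)-1},\\
Z=\Big\{f\in C^\infty(\R^3)\,:\,\sup_{|s|,|y|\leq N,\ t\in\R}|t\,\partial_yf(s,y,t)|<\infty\mbox{ for all }N\Big\}.
\end{gather*}
The translation-invariant space $\V Z$ is regular and incomplete. Indeed, take $\psi\in\mathcal D(-1/2,1/2)$ with $0\leq\psi\leq1=\psi(0)$. Then $(a)$--$(d)$ are immediate for
$$
e_j=\psi(s-\ell(j))\psi(t-j),\qquad a_{j,m}=\theta(y-m+1/2)\,e_j\quad(m\leq\ell(j)),\qquad x_{j,k}=(\ell(j),k,j).
$$
\end{example}

\subsection{Regular incomplete spaces}\label{sect-construction}
We now replace the cut-off functions of the example by polynomials. Property $(d)$ will come from placing the points $x_{j,k}$ very close to each other. Fix a weight sequence $A_p$ satisfying $(M.1)$ and $(M.2)$. For a polynomial $Q(z)=\sum c_pz^p$ and $N\in\N$ we put
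$$
|Q|_N=\sum_p|c_p|N^pA_p,\qquad\mbox{so that}\qquad|Q(z)|\leq|Q|_1e^{A(|z|)}.
$$

\begin{lemma}\label{lem-polynomials}
There are a decreasing weight system $(v_n)_n$ on $\C$, polynomials $e_j$ and $a_{j,m}$ with $a_{j,m}=0$ for $m>\ell(j)$, integers $0<r_1<r_2<\cdots$, and points $x_{j,k}\in[r_j,r_j+1]$, $1\leq k\leq\ell(j)$, that satisfy $(b)$ and $(c)$ of Proposition \ref{prop-criterion} and, in addition,
\begin{itemize}
\item[$(a')$] $|e_j|_j\leq2^{-j}$ and $|a_{j,m}|_{\ell(j)}\leq2^{-j}$;
\item[$(d')$] $e_j\geq1$ and $|e_j'|\leq e_j$ on $[r_j,r_j+1]$, and for each $l$ there is $N$ such that
$$
\max_{k\leq l}|x_{j,k}-x_{j,1}|\,e^{A(r_j/N)}\to0\qquad\mbox{as }j\to\infty\mbox{ in }R_l.
$$
\end{itemize}
\end{lemma}
\begin{proof}
We proceed by induction on $j$, with $r_0=0$. Once the polynomials with index $j$ have been chosen, we set
$$
\Phi_{j,n}=|e_j|+\max_mm|a_{j,m}|+j\max_{m\leq n}|e_j-a_{j,m}|,\qquad\Phi_j=\max_n\Phi_{j,n}.
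$$
Each of these maxima involves only finitely many different functions.

Suppose that the objects with smaller index are given and write $l=\ell(j)$. Let
$$
\eta=2^{-j}(1+l+2j)^{-1}e^{-A(r_{j-1}+1)}.
$$
Take $P\in\N$ larger than the degrees of all earlier polynomials and put $e_j(z)=\varepsilon z^P$, where $\varepsilon>0$ is so small that $|e_j|_j\leq\eta$. For a large integer $r$ define
$$
\omega=A\Big(\frac r{Hl}\Big),\qquad\delta=e^{-\omega/(2l)},\qquad x_k=r+k\delta\quad(1\leq k\leq l).
$$
We take $r$ so large that $l\delta\leq1$. Let $p\geq0$ be an integer with $(Hl/r)^pA_p=e^{-\omega}$ and consider the polynomials
$$
g_k(z)=e_j(z)\Big(\frac z{x_k}\Big)^p\prod_{i\neq k}\frac{z-x_i}{x_k-x_i},\qquad1\leq k\leq l.
$$
The moduli of the coefficients of the last product add up to at most $((r+2)/\delta)^l$. By $(M.2)$, we have $|z^{p+s}|_l\leq C(Hl)^pA_p$ for $0\leq s\leq P+l$, with $C$ independent of $r$. Hence
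$$
|g_k|_l\leq\varepsilon C(r+2)^l\delta^{-l}e^{-\omega}=\varepsilon C(r+2)^le^{-\omega/2}\to0,\qquad r\to\infty.
$$
We can therefore fix $r=r_j>\max(r_{j-1},P)$ such that
\begin{equation}\label{eq-choice}
\sum_{k=1}^l|g_k|_l\leq\eta\qquad\mbox{and}\qquad2+\sum_{i<j}\Phi_i\leq e_j\ \mbox{ on }[r_j,\infty);
\end{equation}
the second requirement can be met by the choice of $P$. We put $x_{j,k}=x_k$ and $a_{j,m}=\sum_{m\leq k\leq l}g_k$. This completes the induction step. Property $(a')$ holds, and the choice of $\eta$ ensures that
\begin{equation}\label{eq-small}
\Phi_j(z)\leq2^{-j},\qquad|z|\leq r_{j-1}+1.
\end{equation}

We define the weights by
$$
v_n=\Big(1+\sum_j\Phi_{j,n}\Big)^{-1}.
$$
By \eqref{eq-small} the series converges locally uniformly. So $(v_n)_n$ is a decreasing weight system, and $(b)$ holds by its very definition. Next, $a_{j,m}(x_{j,k})$ equals $e_j(x_{j,k})$ for $m\leq k$ and vanishes for $m>k$. Thus $\Phi_{j,k}(x_{j,k})=(k+1)e_j(x_{j,k})$. On the other hand, \eqref{eq-choice} and \eqref{eq-small} give $1+\sum_{i\neq j}\Phi_i\leq e_j$ on $[r_j,r_j+1]$. As all $e_i$ are positive on $(0,\infty)$, this proves $(c)$.

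The first part of $(d')$ follows from \eqref{eq-choice} and $r_j>P$. For $j\in R_l$ we have $|x_{j,k}-x_{j,1}|\leq l\exp(-A(r_j/(Hl))/(2l))$. By iterating \eqref{eq-M2} we find $N$ and $C$, depending only on $l$, such that $A(r/N)\leq A(r/(Hl))/(4l)+C$ for all $r\geq0$. This gives the second part.
\end{proof}

The weights just constructed serve simultaneously for all function classes that contain the polynomials, with suitable bounds, and whose elements have one derivative of moderate size.

\begin{proposition}\label{prop-general}
Let $(v_n)_n$ be as in Lemma \ref{lem-polynomials}. Let $h:X\to\C$ be continuous and let $Z$ be a continuous function class on $X$ such that
\begin{itemize}
\item[$(i)$] $Z$ contains all powers of $h$, and for each continuous seminorm $\rho$ on $Z$ there is $N\in\N$ with $\rho(h^p)\leq N^{p+1}A_p$ for all $p\geq0$;
\item[$(ii)$] there are mappings $s_r:[r,r+1]\to X$, $r\in\N$, with $h\circ s_r=\operatorname{id}$, such that for all $f\in Z$ the functions $f\circ s_r$ are of class $C^1$ and, for each $N\in\N$,
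$$
\|f\circ s_r\|_{C^1[r,r+1]}=O(e^{A(r/N)}),\qquad r\to\infty.
$$
\end{itemize}
Then, for $\V=(v_n\circ h)_n$, the space $\V Z$ is regular but not quasi-complete.
\end{proposition}
\begin{proof}
We apply Proposition \ref{prop-criterion} to the functions $e_j\circ h$ and $a_{j,m}\circ h$ and to the points $s_{r_j}(x_{j,k})$. Properties $(b)$ and $(c)$ carry over from Lemma \ref{lem-polynomials}. By $(i)$ we have $\rho(Q\circ h)\leq N|Q|_N$ for every polynomial $Q$, so $(a)$ follows from $(a')$. Let $f\in Z$ and $g=f\circ s_{r_j}$. By $(d')$ we have $|(g/e_j)'|\leq|g'|+|g|$ on $[r_j,r_j+1]$. Hence $(ii)$ gives, for every $N$,
$$
|\xi_{j,k}(f)-\xi_{j,1}(f)|=O\big(|x_{j,k}-x_{j,1}|\,e^{A(r_j/N)}\big),
$$
and $(d)$ follows from $(d')$.
\end{proof}

We have arrived at our main result.

\begin{theorem}\label{thm-holomorphic}
Let $X$ be a non-empty open subset of $\C^d$, $d\geq1$. There is a weight system $\V$ on $X$ satisfying $(wQ)$ such that $\V H(X)$ is regular but not quasi-complete.
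\end{theorem}
\begin{proof}
We first construct $h\in H(X)$ that has a holomorphic right inverse $s_r$ on each of the discs $\{|\tau-r|<2\}$, $r\in\N$. If $X$ is unbounded, let $h_0$ be a coordinate function that is unbounded on $X$. Otherwise, take $\zeta\in\overline X$ with $|\zeta_1|$ maximal and let $h_0(z)=1/(z_1-\zeta_1)$. In both cases $h_0\in H(X)$ is unbounded and has no critical points. So there are $w_r\in\C$ with $|w_{r+1}|>|w_r|+3$ and radii $0<t_r\leq1$ such that $h_0$ has a holomorphic right inverse on $D_r=\{|w-w_r|<t_r\}$. Repeated application of Runge's theorem yields an entire function $\Psi$ with
$$
\big|\Psi(w)-r-4(w-w_r)/t_r\big|\leq1,\qquad w\in\overline{D_r},\ r\in\N.
$$
By Rouch\'e's theorem, $\Psi$ takes each value $\tau$ with $|\tau-r|<2$ exactly once in $D_r$. Hence $h=\Psi\circ h_0$ has the required property.

Let $A_p=p!$ and let $Z$ be the Fr\'echet space of all $f\in H(X)$ such that $\sup_X|f|e^{-|h|/N}<\infty$ for every $N$. Condition $(i)$ of Proposition \ref{prop-general} holds because $|h|^pe^{-|h|/N}\leq N^pp!$. For $f\in Z$ we have $|f(s_r(\tau))|\leq C_Ne^{(r+2)/N}$ when $|\tau-r|<2$. Since $e^{t/2}\leq2e^{A(t)}$, condition $(ii)$ follows from the Cauchy estimates.

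The space provided by Proposition \ref{prop-general} is precisely $\V H(X)$ for the weight system
$$
v_{n,N}=\max\big(v_n\circ h,\ e^{-|h|/N}\big).
$$
This system satisfies $(wQ)$, because $v_{n+1,M}\leq\max(v_{n,1},v_{k,M})$ for all $n$, $k$, and $M$.
\end{proof}

For these weights $\V C(X)$ is complete by \cite{B-B-94}, and the bounded subsets of $\V H(X)$ are relatively compact in $H(X)$. By Theorem \ref{thm-Runge}, what is lacking is the approximation property \eqref{eq-Runge}.

Finally, we consider ultradifferentiable functions. For weight sequences $M_p$ and $A_p$, the Fr\'echet space $\mathcal O_C^{(M_p),\{A_p\}}(\R^d)$ from \cite[Sect.\ 3]{D-V} consists of all $\varphi\in C^\infty(\R^d)$ such that
$$
\sup_{\alpha}\sup_{x\in\R^d}\frac{N^{|\alpha|}|\varphi^{(\alpha)}(x)|e^{-A(|x|/N)}}{M_{|\alpha|}}<\infty,\qquad N\in\N.
$$
For $1\leq k\leq\infty$ we write $C^k_{\{A_p\}}(\R^d)$ for the Fr\'echet space of all $\varphi\in C^k(\R^d)$ such that $\varphi^{(\alpha)}(x)e^{-A(|x|/N)}$ is bounded for all $N$ and all $|\alpha|\leq k$.

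\begin{corollary}\label{cor-ultra}
Let $A_p$ be a weight sequence satisfying $(M.1)$ and $(M.2)$. There is a decreasing weight system $\V$ on $\R^d$ such that the $(LF)$-space $\V Z=Z\cap\V C(\R^d)$ is regular but not quasi-complete for each of the following classes:
\begin{itemize}
\item[$(i)$] $Z=\mathcal O_C^{(M_p),\{A_p\}}(\R^d)$, where $M_p$ is any weight sequence such that $p!\leq CL^pM_pA_p$ for all $p$ and some $C,L\geq1$;
\item[$(ii)$] $Z=C^k_{\{A_p\}}(\R^d)$, $1\leq k\leq\infty$.
\end{itemize}
\end{corollary}
\begin{proof}
We use Proposition \ref{prop-general} with $h(x)=x_1$ and $s_r(t)=(t,0,\ldots,0)$. Its second condition is clear. For $0\leq i\leq p$ we have
$$
\frac{N^i}{M_i}\,\frac{p!}{(p-i)!}\,|x_1|^{p-i}e^{-A(|x|/N)}\leq(2N)^p\,\frac{i!}{M_i}\,A_{p-i}\leq C(2LN)^pA_p,
$$
which is the first condition for the classes in $(i)$. It also holds for the classes in $(ii)$, as they contain $\mathcal O_C^{(p!),\{A_p\}}(\R^d)$ continuously.
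\end{proof}

\begin{remark}
The Cauchy nets constructed in this section are bounded. We have therefore not decided whether Grothendieck's question in its original form, namely whether quasi-completeness implies completeness, also has a negative answer for the spaces $\V H(X)$; for general $(LF)$-spaces it does \cite{A-2}. Nor do we know whether a regular space $\V H(X)$ can fail to be sequentially complete.
\end{remark}

\end{document}
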